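\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cost}{cost}

\title{Pricing Valued Constraints to Compute\\Pure Nash Equilibria on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selfish jobs choosing among unrelated machines always have a pure Nash equilibrium, but the complexity of finding one has been open for some twenty years. The problem lies in PLS, and it was not known whether it is PLS-complete, even with processing times written in unary. Here we represent the game by one valued constraint per machine, and run an ascent on prices for these constraints in place of an ascent on schedules.

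First, we show that an exact equilibrium can be found in time polynomial in the input size and the smallest span of any order-equivalent representation. This gives a pseudo-polynomial algorithm. It runs in polynomial time if each machine has small processing times, or small latencies, or logarithmically many eligible jobs, or boundedly many job sizes. Second, for numbers of any size, we give a fully polynomial scheme for $(1+\varepsilon)$-approximate equilibria.

Finally, we show that the unrestricted exact problem reduces to finding Tarski fixed points. Hence it lies in CLS, and it is not PLS-complete unless $\mathrm{PLS}\subseteq\mathrm{PPAD}$. Whether it can be solved in polynomial time remains open.

All of these results hold for arbitrary non-decreasing latency functions and for weighted matroid congestion games. Each algorithm can start from any schedule, and does not increase its makespan.
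\end{abstract}

\section{Introduction}

Load balancing has been a standard model of competition for shared resources since the work of \citet{KP99}; see \citet{V07} for a survey. Each job chooses a machine, and suffers a latency that grows with the total size of the jobs on that machine. A schedule is a \emph{pure Nash equilibrium} if no job can reduce its own latency by moving. In the most general of the classical models, that of \emph{unrelated machines}, the size of a job depends arbitrarily on the machine it uses.

Every selfish move decreases the sorted vector of job costs lexicographically \citep{FKKMS02,EKM07}. So equilibria exist, and finding one is a problem in the class PLS of \citet{JPY88}. Efficient algorithms were soon found for two special cases. When machines differ only in speed and every job may use every machine, it is enough to place the jobs greedily, largest first \citep{FKKMS02}. In that case any schedule can also be turned into an equilibrium without increasing its makespan \citep{FGLMR03}. \citet{GLMM04} obtained the same guarantee when machines have equal speeds and each job has its own set of allowed machines.

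Beyond these cases much less was known. The convergence bounds of \citet{EKM07} for unrelated machines are exponential even for small integer sizes. When players choose bases of matroids, unweighted games converge quickly \citep{ARV08}. Weighted games still have equilibria, but best responses need not reach one even in pseudo-polynomial time \citep{ARV09}. For machines with both speeds and restrictions, the general algorithm of \citet{CFGS15} gives approximate equilibria with a factor close to $2.62$. To our knowledge, neither a pseudo-polynomial algorithm nor an approximation scheme was known for this case, or for unrelated machines.

Results on neighbouring problems suggested hardness. Equilibria of general congestion games are PLS-complete to find \citep{FPT04}, even approximately \citep{SV08}. Local search for schedules is PLS-complete when a large constant number of jobs may move together \citep{DMT09}. The question, therefore, is whether equilibria on unrelated machines are PLS-complete too. We show that they are not, unless $\mathrm{PLS}\subseteq\mathrm{PPAD}$, and that with unary processing times they can be found in polynomial time.

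To state our running-time bound we use an idea of \citet{KCJ20}. They represent a fitness landscape by valued constraints and observe that local search sees only the signs of fitness differences. The length of any ascent is then at most the \emph{span} of any equivalent representation, that is, the sum of the ranges of its constraints. The lower bound of \citet{ARV09} shows that no such bound holds for selfish moves. We construct a different ascent for which it does hold. Each machine has a \emph{price}, which encodes a promised lower bound on its load. Prices only rise, and the number of prices that need to be distinguished is controlled by the span.

Two other ingredients have earlier sources. Raising prices against substitutable demand goes back to \citet{KC82}. Its formulation by monotone fixed points is due to \citet{A00} and \citet{F03}, the latter also for matroids. Working downwards from the largest latency is the principle of the dual greedy algorithm of \citet{HHKS13}, which relies on an oracle for packing strategies. On unrelated machines that packing problem is NP-hard. We avoid it by a rule under which a job that is priced out of every machine falls back to its previous position.

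In Section~\ref{sec:span} we adapt the notions of equivalence and span to games. In Section~\ref{sec:prices} we define prices, and in Section~\ref{sec:ceilings} we show that polynomially many rounds of price rises produce an equilibrium (Theorem~\ref{thm:rounds}). In Section~\ref{sec:small} we bound the total work by the minimal span (Theorem~\ref{thm:span}) and derive the approximation scheme (Theorem~\ref{thm:fptas}). In Section~\ref{sec:large} we place the unrestricted problem in CLS, and solve it in polynomial time for any fixed number of machines (Theorem~\ref{thm:cls}). Section~\ref{sec:apps} applies these results to finding equilibria of small makespan.

\section{Background and Notation}
\label{sec:background}

We write $[n]=\{1,\ldots,n\}$ and $\mathbb{N}=\{0,1,\ldots\}$. Vectors are compared coordinatewise, $e_i$ is the $i$th unit vector, and $x[j\mapsto b]$ is the vector $x$ with its $j$th entry replaced by $b$.

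\begin{definition}
A \textbf{game} $\Gamma$ with jobs $[n]$ and machines $[m]$ consists of:
\begin{itemize}
\item for each job $j$, a matroid on a set $A_j\subseteq[m]$ of allowed machines;
\item for each job $j$ and each $i\in A_j$, a positive integer \textbf{size} $p_{ij}$; and
\item for each machine $i$, a non-decreasing \textbf{latency function} $\ell_i:\mathbb{N}\to\mathbb{N}$ with $\ell_i(0)=0$.
\end{itemize}
An \textbf{assignment} $x$ gives each job $j$ a basis $x_j$ of its matroid.
\end{definition}

By a \emph{pair} we always mean a pair $(i,j)$ with $i\in A_j$. Let $J_i=\{j\mid i\in A_j\}$ and $P_i=\sum_{j\in J_i}p_{ij}$. The \textbf{load} and the \textbf{latency} of machine $i$ are
\[
L_i(x)=\sum_{j\,:\,i\in x_j}p_{ij}
\qquad\text{and}\qquad
C_i(x)=\ell_i(L_i(x)).
\]
Job $j$ pays $\cost_j(x)=\sum_{i\in x_j}C_i(x)$, and the \textbf{makespan} of $x$ is $\max_i C_i(x)$.

\begin{definition}
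For $\alpha\geq 1$, an assignment $x$ is an \textbf{$\alpha$-equilibrium} if
$\cost_j(x)\leq\alpha\cost_j(x[j\mapsto B])$
for every job $j$ and every basis $B$ of its matroid. An \textbf{equilibrium} is a $1$-equilibrium.
\end{definition}

\emph{Unrelated machines} are the case where the bases of each job $j$ are the single machines in $A_j$, and $\ell_i(z)=z$. The reader may keep this case in mind throughout. \emph{Weighted matroid congestion games} are the case where $p_{ij}$ depends only on $j$.

Sizes are written in binary. For latency functions and matroids we fix any encoding in which inputs can be recognised, latencies evaluated, and independence tested in polynomial time. For example, a latency function may be a polynomial with non-negative coefficients, or a list of steps. We write $|\Gamma|$ for the length of the encoding.

Let $\cl_j$ be the closure operator of the matroid of job $j$. Given an ordering of $A_j$, the \emph{greedy algorithm} scans it and selects each element that keeps the selection independent. We use the following standard facts.
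\begin{description}
\item[(M1)] The greedy algorithm selects an element if and only if it is not in the closure of its predecessors. Each initial segment of the ordering lies in the closure of its selected elements.
\item[(M2)] If $H\subseteq\cl_j(R)$ then $\cl_j(H)\subseteq\cl_j(R)$. If $H$ is also independent then $|H|\leq|R|$.
\end{description}
On unrelated machines, the closure of any non-empty set is $A_j$, and the greedy algorithm selects just the first machine.

\section{Order-Equivalence and Span}
\label{sec:span}

If we regard jobs as variables, then each $C_i$ is a valued constraint with scope $J_i$. \citet{KCJ20} call two sets of constraints \emph{sign-equivalent} if they allow the same improving moves. A job that exchanges one machine for another compares a value of one constraint with a value of a second. We therefore use a variant of their definition that preserves all such comparisons.

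\begin{definition}
Two games with the same jobs, machines and matroids, and with constraints $C_i$ and $C'_i$ respectively, are \textbf{order-equivalent} if
\[
\sgn\big(C_i(x)-C_k(x')\big)=\sgn\big(C'_i(x)-C'_k(x')\big)
\]
for all machines $i,k$ and all assignments $x,x'$. The \textbf{span} of $\Gamma$ is
\[
\Span(\Gamma)=\sum_{i\in[m]}\Big(\max_x C_i(x)-\min_x C_i(x)\Big).
\]
Its \textbf{minimal span}, $\Span^*(\Gamma)$, is the least span of any order-equivalent game.
\end{definition}

The minimal span is governed by the set $V(\Gamma)$ of all values $C_i(x)$ that occur in some assignment.

\begin{proposition}
\label{prop:values}
If $K=|V(\Gamma)|$, then $K-m\leq\Span^*(\Gamma)\leq m(K-1)$.
\end{proposition}
\begin{proof}
The constraints of any order-equivalent game take exactly $K$ values between them. An integer-valued constraint with range $r$ takes at most $r+1$ values, which gives the first inequality. For the second, replace $\ell_i(z)$ by $|\{v\in V(\Gamma)\mid 0<v\leq\ell_i(z)\}|$. The resulting game is order-equivalent to $\Gamma$, and its values are $K$ consecutive integers.
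\end{proof}

\begin{example}\textbf{(Large span, small minimal span)}
Suppose each job chooses any one of $m\geq2$ machines, with $p_{ij}=j$ and $\ell_i(z)=2^iz$. The span is exponential in $m$. However, each machine has at most $\binom{n+1}{2}+1$ possible loads, so the minimal span is $O(m^2n^2)$.
\end{example}

We cannot assume that $V(\Gamma)$ is given to us, since testing membership in it includes the \textsc{SubsetSum} problem. Instead we will work with any set of values that we happen to know, and round down to it.

\begin{definition}
For a finite set $V\subseteq\mathbb{N}$ with $0\in V$, the \textbf{rounded game} $\Gamma^V$ is obtained from $\Gamma$ by replacing each $\ell_i(z)$ by $\max\{v\in V\mid v\leq\ell_i(z)\}$. Its constraints are denoted $C^V_i$.
\end{definition}

\begin{proposition}
\label{prop:round}
If $x$ is an equilibrium of $\Gamma^V$ and $C_i(x)\leq\alpha\,C_i^V(x)$ for every machine $i$, then $x$ is an $\alpha$-equilibrium of $\Gamma$.
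\end{proposition}
\begin{proof}
Writing $\cost^V_j$ for costs in $\Gamma^V$, for any job $j$ and basis $B$ we have
\[
\cost_j(x)\leq\alpha\cost^V_j(x)\leq\alpha\cost^V_j(x[j\mapsto B])\leq\alpha\cost_j(x[j\mapsto B]).\qedhere
\]
\end{proof}

\section{Prices}
\label{sec:prices}

In this section we construct the space in which our ascent takes place. We begin by recording which loads on a machine can be told apart by a job that considers joining it.

\begin{definition}
\label{def:scale}
Let $0=y_{i,0}<y_{i,1}<\cdots<y_{i,s_i}\leq P_i$ be integers, and let $\rho_i(z)$ be the largest index $t$ with $y_{i,t}\leq z$. These integers form a \textbf{scale} for machine $i$ if
\begin{equation}
\label{eq:scale}
\ell_i(z+p_{ij})=\ell_i\big(y_{i,\rho_i(z)}+p_{ij}\big)
\qquad\text{for all } j\in J_i \text{ and } z\in\{0,\ldots,P_i\}.
\end{equation}
\end{definition}

The \emph{full scale} $0,1,\ldots,P_i$ always satisfies this condition. For the rest of this section and the next, fix a scale for each machine.

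\begin{definition}
\label{def:quote}
A \textbf{price vector} is an integer vector $\sigma$ with $0\leq\sigma_i\leq ns_i$ for each machine $i$. The \textbf{quote} of a pair $(i,j)$ at $\sigma$ is
\[
\lambda_{ij}(\sigma_i)=\ell_i\big(y_{i,t}+p_{ij}\big),
\qquad\text{where } t=\left\lfloor\frac{\sigma_i+j-1}{n}\right\rfloor .
\]
\end{definition}

Quotes are non-decreasing in the price, and the index $t$ always lies between $\lfloor\sigma_i/n\rfloor$ and $\lceil\sigma_i/n\rceil$. When $\sigma_i$ rises by one, this index changes only for the job $j\in[n]$ such that $n$ divides $\sigma_i+j$. Hence \emph{a unit price rise changes at most one quote}.

Jobs will follow the lowest quotes as long as these are below a common ceiling. Otherwise they fall back on a stored assignment.

\begin{definition}
\label{def:demand}
A \textbf{state} is a triple $(x,\pi,U)$ consisting of an assignment $x$, a price vector $\pi$, and a \textbf{ceiling} $U\in\mathbb{N}\cup\{-\infty\}$. Given a state and any price vector $\sigma$, a pair $(i,j)$ is \textbf{live} at $\sigma$ if $\lambda_{ij}(\sigma_i)<U$, and \textbf{dead} otherwise. Job $j$ orders $A_j$ in three groups, breaking ties by machine index:
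\begin{enumerate}
\item the machines $i$ with $(i,j)$ live, by increasing quote $\lambda_{ij}(\sigma_i)$;
\item the remaining machines of $x_j$, by increasing latency $C_i(x)$;
\item all other machines.
\end{enumerate}
The \textbf{demand} $D(\sigma)$ is the assignment in which each job $j$ takes the basis $D_j(\sigma)$ selected by the greedy algorithm from this ordering.
\end{definition}

\begin{proposition}
\label{prop:demand}
Fix a state, a pair $(i,j)$, and price vectors $\sigma\leq\sigma'$.
\begin{enumerate}
\item If $\sigma_i=\sigma'_i$ and $i\in D_j(\sigma)$, then $i\in D_j(\sigma')$.
\item If $\sigma_k=\sigma'_k$ for all $k\neq i$ and $i\in D_j(\sigma')$, then $i\in D_j(\sigma)$.
\item If $i\in D_j(\sigma)$ and $(i,j)$ is dead at $\sigma$, then $i\in x_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Job $j$ sorts the machines $k\in A_j$ lexicographically by the key $(1,\lambda_{kj}(\sigma_k),k)$, $(2,C_k(x),k)$ or $(3,0,k)$, according to their group. The key of $k$ depends on $\sigma$ only through $\sigma_k$, and is non-decreasing in $\sigma_k$. So in passing from $\sigma$ to $\sigma'$, the set of predecessors of $i$ can only shrink in case (1), and can only grow in case (2). Both claims follow by (M1). For (3), the predecessors of a machine in the third group include the basis $x_j$, so that machine is not selected.
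\end{proof}

A machine may charge a price only if it attracts enough load to justify the resulting quotes.

\begin{definition}
\label{def:settled}
Given a state, machine $i$ is \textbf{covered} at $\sigma$ if
\[
\sigma_i\leq n\,\rho_i\big(L_i(D(\sigma))\big).
\]
A price vector $\sigma$ is \textbf{settled} if every machine is covered at $\sigma$, and no machine $i$ with $\sigma_i<ns_i$ is covered at $\sigma+e_i$.
\end{definition}

If $i$ is covered at $\sigma$ then $\lceil\sigma_i/n\rceil\leq\rho_i(L_i(D(\sigma)))$, and so
\begin{equation}
\label{eq:honest}
\lambda_{ij}(\sigma_i)\leq\ell_i\big(L_i(D(\sigma))+p_{ij}\big)\qquad\text{for all }j\in J_i.
\end{equation}

A \textbf{price ascent} starts at $\sigma=\pi$. As long as some machine $i$ with $\sigma_i<ns_i$ is covered at $\sigma+e_i$, it replaces $\sigma$ by $\sigma+e_i$.

\begin{proposition}
\label{prop:ascent}
If every machine is covered at $\pi$ in the state $(x,\pi,U)$, then every price ascent ends at a settled vector $\sigma\geq\pi$.
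\end{proposition}
\begin{proof}
After a step at machine $i$, that machine is covered by the choice of step. Every other machine remains covered by Proposition~\ref{prop:demand}(1). Prices are bounded, so the ascent ends, and its stopping condition is the second requirement for being settled.
\end{proof}

\section{Falling Ceilings}
\label{sec:ceilings}

We now alternate between raising the prices and lowering the ceiling. A \textbf{round} takes a state $(x,\pi,U)$ with $U\neq-\infty$ and does the following:
\begin{enumerate}
\item Choose any settled vector $\sigma\geq\pi$.
\item Let $x'=D(\sigma)$. Let $U'$ be the largest quote at $\sigma$ of a pair that is live at $\sigma$, or $-\infty$ if there is no such pair.
\item Return the state $(x',\sigma,U')$.
\end{enumerate}
Note that $U'<U$. The aim of this section is the following result.

\begin{theorem}
\label{thm:rounds}
Let $x^0$ be any assignment, with makespan $M$, and perform rounds starting from the state $(x^0,0,M)$. Then a settled vector is available in each round, and the ceiling reaches $-\infty$ after at most $nm+1$ rounds. The final assignment is an equilibrium with makespan at most $M$.
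\end{theorem}

\begin{example}\textbf{(One round is not enough)}
Take two unrelated machines with full scales, and two jobs with sizes
\[
\begin{pmatrix}p_{11}&p_{12}\\p_{21}&p_{22}\end{pmatrix}=\begin{pmatrix}1&4\\3&5\end{pmatrix}.
\]
Starting with both jobs on machine 2, the rounds can run as follows:
\begin{center}
\begin{tabular}{c|c|c|c|c}
round & ceiling & settled prices & machines of jobs 1, 2 & loads\\\hline
1 & 8 & $(2,0)$ & $1,\,1$ & $(5,0)$\\
2 & 5 & $(8,3)$ & $2,\,1$ & $(4,3)$\\
3 & 4 & $(8,6)$ & $2,\,1$ & $(4,3)$
\end{tabular}
\end{center}
In round 1, machine 1 cannot raise its price to $3$, because it would lose job 2 and cease to be covered. Job 1 is left paying $5$ when it could pay $3$. In round 2, both pairs of job 2 are dead, so that job stays where it is. The price of machine 1 can now rise far enough to send job 1 away.
\end{example}

To prove Theorem~\ref{thm:rounds} we establish three propositions. Equation~\ref{eq:honest} bounds loads from below. The first proposition shows that settled prices also bound latencies from above.

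\begin{proposition}
\label{prop:upper}
Suppose a round takes $(x,\pi,U)$ to $(x',\sigma,U')$, and let $i$ be a machine.
\begin{enumerate}
\item If $i\in x'_j$ for some job $j$ with $\lambda_{ij}(\sigma_i)<U$, then $C_i(x')\leq U'$.
\item In all cases, $C_i(x')\leq\max\{U',C_i(x)\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout, liveness and demand refer to the state $(x,\pi,U)$. For (1), we find a job $h$ with $(i,h)$ live at $\sigma$, and an integer $z\in\{0,\ldots,P_i\}$, such that
\begin{equation}
\label{eq:witness}
\rho_i(z)\leq\lfloor\sigma_i/n\rfloor
\qquad\text{and}\qquad
L_i(x')\leq z+p_{ih}.
\end{equation}
\begin{description}
\item[\textit{Case 1}] ($\sigma_i=ns_i$): Take $z=L_i(x')$ and $h=j$.
\item[\textit{Case 2}] ($\sigma_i<ns_i$): Take $z=L_i(D(\sigma+e_i))$. Since $\sigma$ is settled, we have $n\rho_i(z)<\sigma_i+1$, which gives the first inequality. If $z\geq L_i(x')$, take $h=j$. Otherwise some job $h$ leaves machine $i$ when its price rises by one. The ordering of $h$ must have changed. So $(i,h)$ is the only pair whose quote changed, and it was live at $\sigma$, because raising a dead quote does not affect the ordering. No other job changes its demand, so $L_i(x')=z+p_{ih}$.
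\end{description}
Combining Equations~\ref{eq:scale} and~\ref{eq:witness} with Definition~\ref{def:quote}, we get
\[
C_i(x')\leq\ell_i(z+p_{ih})=\ell_i\big(y_{i,\rho_i(z)}+p_{ih}\big)\leq\lambda_{ih}(\sigma_i)\leq U'.
\]

For (2), suppose that (1) does not apply. By Proposition~\ref{prop:demand}(3), every job that uses $i$ in $x'$ also uses it in $x$. Hence $C_i(x')\leq C_i(x)$.
\end{proof}

Next we identify the property that rounds preserve.

\begin{definition}
A state $(x,\pi,U)$ is \textbf{valid} if:
\begin{description}
\item[(V1)] every machine is covered at $\pi$; and
\item[(V2)] for every job $j$ and every real $t\geq U$,
\[
\{i\in A_j\mid\lambda_{ij}(\pi_i)\leq t\}\ \subseteq\ \cl_j\big(\{i\in x_j\mid C_i(x)\leq t\}\big).
\]
\end{description}
\end{definition}

On unrelated machines, (V2) says that each job pays at most the larger of the ceiling and its best quote.

\begin{proposition}
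\label{prop:valid}
If a round takes a valid state $(x,\pi,U)$ to $(x',\sigma,U')$, then the new state is valid, and its demand at $\sigma$ is $x'$.
\end{proposition}
\begin{proof}
Fix a job $j$. We refer to its orderings at $\sigma$ in the two states as the old and the new ordering. Since $U'<U$, the first group of the new ordering is an initial segment of the old ordering, in the same order. From this group the greedy algorithm therefore selects exactly the members of $x'_j$. The second group of the new ordering is the rest of the basis $x'_j$, so all of it is selected, and nothing else is. Hence the new demand at $\sigma$ is $x'$. As $\sigma$ was settled, (V1) follows.

For (V2), fix $t\geq U'$ and define
\[
R=\{i\in x'_j\mid C_i(x')\leq t\},\quad
H=\{i\in x_j\mid C_i(x)\leq t\},\quad
G=\{i\in A_j\mid\lambda_{ij}(\sigma_i)<U\}.
\]
The set $G$ is the first group of the old ordering, and the second group is sorted by $C_i(x)$. So $G\cup H$ is an initial segment of the old ordering. Every selected member of $G$ lies in $R$ by Proposition~\ref{prop:upper}(1), and every selected member of $H$ lies in $R$ by Proposition~\ref{prop:upper}(2). By (M1), we have $G\cup H\subseteq\cl_j(R)$.

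Now take any $i\in A_j$ with $\lambda_{ij}(\sigma_i)\leq t$. If $t<U$, then $i\in G\subseteq\cl_j(R)$. If $t\geq U$, then we can apply (V2) for the old state, because $\lambda_{ij}(\pi_i)\leq\lambda_{ij}(\sigma_i)\leq t$. Together with (M2), this gives $i\in\cl_j(H)\subseteq\cl_j(R)$.
\end{proof}

\begin{proposition}
\label{prop:final}
If the state $(x,\pi,-\infty)$ is valid, then $x$ is an equilibrium.
\end{proposition}
\begin{proof}
All pairs are dead, so $D(\pi)=x$. Fix a job $j$. Put $c_i=C_i(x)$ for $i\in x_j$, and $c_i=\ell_i(L_i(x)+p_{ij})$ for $i\in A_j\setminus x_j$. Then $\cost_j(x[j\mapsto B])=\sum_{i\in B}c_i$ for every basis $B$.

By (V1) and Equation~\ref{eq:honest}, we have $\lambda_{ij}(\pi_i)\leq c_i$ for all $i\in A_j\setminus x_j$. So by (V2), for every $t$, each machine $i\in A_j$ with $c_i\leq t$ lies in the closure of $\{i\in x_j\mid c_i\leq t\}$. By (M2), any basis $B$ has at most as many elements with $c_i\leq t$ as $x_j$ does. Since $|B|=|x_j|$, it follows that
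\[
\sum_{i\in B}c_i=\sum_{t\in\mathbb{N}}|\{i\in B\mid c_i>t\}|
\ \geq\ \sum_{t\in\mathbb{N}}|\{i\in x_j\mid c_i>t\}|=\sum_{i\in x_j}c_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
The initial state satisfies (V1) because all prices are zero. It satisfies (V2) because, for $t\geq M$, the set $\{i\in x^0_j\mid C_i(x^0)\leq t\}$ is the whole basis $x^0_j$. By Propositions~\ref{prop:ascent} and~\ref{prop:valid}, each round can be carried out and returns a valid state.

Consider the set of pairs whose current quote is below the current ceiling. Quotes never fall and the ceiling never rises, so no pair enters this set. A round with $U'\neq-\infty$ removes from it a pair whose new quote is $U'$. There are at most $nm$ pairs, so there are at most $nm+1$ rounds.

The final assignment is an equilibrium by Proposition~\ref{prop:final}. Every ceiling is at most $M$, so by Proposition~\ref{prop:upper}(2) the assignment of every state has makespan at most $M$.
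\end{proof}

\section{Games of Small Span}
\label{sec:small}

Prices are never reset between rounds, so all the price ascents join into a single ascent. In this section we bound its length, and prove the following.

\begin{theorem}
\label{thm:span}
Given a game $\Gamma$ and an assignment of makespan $M$, an equilibrium of makespan at most $M$ can be computed in time polynomial in $|\Gamma|$ and $\Span^*(\Gamma)$.
\end{theorem}

The algorithm does not need to be given a representation of minimal span. We first deal with rounded games.

\begin{proposition}
\label{prop:few}
Given $\Gamma$, an assignment $x^0$, and a finite set $V\subseteq\mathbb{N}$ containing $0$, we can compute an equilibrium $x$ of $\Gamma^V$ with $\max_iC_i^V(x)\leq\max_iC_i^V(x^0)$ in polynomial time. The computation evaluates the demand $O(m^2n^2|V|)$ times.
\end{proposition}
\begin{proof}
For each pair $(i,j)$, the rounded value of $\ell_i(z+p_{ij})$ is a non-decreasing function of $z$ with at most $|V|$ values. So there are at most $|V|-1$ points $z\in[P_i]$ where it differs from its value at $z-1$, and we can find them by binary search. These points, taken over all $j\in J_i$ and together with $0$, form a scale for machine $i$ in $\Gamma^V$ with $s_i\leq n(|V|-1)$.

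Apply Theorem~\ref{thm:rounds} to $\Gamma^V$, using a price ascent in each round. Over all rounds, the number of steps is at most $\sum_ins_i\leq mn^2(|V|-1)$. Finding a step, or finding that none is left, takes at most $m$ evaluations of the demand. There are at most $nm+1$ rounds, and each evaluation consists of $n$ runs of the greedy algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Let $x^0$ be the given assignment, and start with $V=\{0\}$. Use Proposition~\ref{prop:few} to compute an equilibrium $x$ of $\Gamma^V$ from $x^0$. If every latency $C_i(x)$ lies in $V$, return $x$. Otherwise add these latencies to $V$ and repeat.

Each repetition adds a new element of $V(\Gamma)$ to $V$, and nothing else is ever added. By Proposition~\ref{prop:values}, both $|V|$ and the number of iterations are at most $\Span^*(\Gamma)+m+1$.

The returned assignment satisfies $C_i(x)=C_i^V(x)$ for all $i$. It is therefore an equilibrium of $\Gamma$, by Proposition~\ref{prop:round}, and its makespan is at most $\max_iC_i^V(x^0)\leq M$.
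\end{proof}

\begin{corollary}
\label{cor:classes}
Fix a constant $d$. An equilibrium can be computed in polynomial time for all games in which each machine $i$ satisfies at least one of the following:
\begin{enumerate}
\item its sizes $p_{ij}$ are at most $|\Gamma|^d$;
\item its largest latency $\ell_i(P_i)$ is at most $|\Gamma|^d$;
\item at most $d\log_2|\Gamma|$ jobs may use it;
\item its sizes $p_{ij}$ take at most $d$ distinct values.
\end{enumerate}
\end{corollary}
\begin{proof}
In the four cases, the constraint $C_i$ takes at most $n|\Gamma|^d+1$, $|\Gamma|^d+1$, $|\Gamma|^d$ and $(n+1)^d$ values respectively. Apply Proposition~\ref{prop:values} and Theorem~\ref{thm:span}.
\end{proof}

Every game is close to one of small minimal span, and this gives an approximation scheme.

\begin{theorem}
\label{thm:fptas}
Given a game $\Gamma$, an assignment of makespan $M$, and a rational $\varepsilon\in(0,1]$, a $(1+\varepsilon)$-equilibrium of makespan at most $M$ can be computed in time polynomial in the input size and $1/\varepsilon$.
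\end{theorem}
\begin{proof}
Let $v_0=0$ and $v_{k+1}=\lfloor(1+\varepsilon)v_k\rfloor+1$. Let $V$ consist of $M+1$ and all $v_k\leq M$, so that $|V|=O(\varepsilon^{-1}\log(M+2))$. By Proposition~\ref{prop:few}, we can compute an equilibrium $x$ of $\Gamma^V$ with $C_i^V(x)\leq M$ for all $i$.

Since $M+1\in V$, we also have $C_i(x)\leq M$. Hence $C_i^V(x)=v_k$, where $k$ is such that $v_k\leq C_i(x)<v_{k+1}$. Latencies are integers, so $C_i(x)\leq(1+\varepsilon)v_k$. The result follows by Proposition~\ref{prop:round}.
\end{proof}

\section{Games of Large Span}
\label{sec:large}

When the minimal span is exponential, our bound on the price ascent is exponential too. However, Theorem~\ref{thm:rounds} accepts any settled vector, however it is found. This freedom gives the following result.

\begin{theorem}
\label{thm:cls}
Consider the problem of finding, for a given game and assignment, an equilibrium of no larger makespan.
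\begin{enumerate}
\item The problem lies in $\mathrm{PPAD}\cap\mathrm{PLS}=\mathrm{CLS}$. In particular, finding an equilibrium on unrelated machines, or in a weighted matroid congestion game, is not PLS-hard unless $\mathrm{PLS}\subseteq\mathrm{PPAD}$.
\item For any fixed number of machines, the problem can be solved in polynomial time.
\end{enumerate}
\end{theorem}

In the problem \textsc{Tarski}, we are given a circuit computing a map $F:[N]^d\to[N]^d$, with $N$ in binary. We must return a fixed point of $F$, or points $\sigma\leq\sigma'$ with $F(\sigma)\not\leq F(\sigma')$. We use four published results:
\begin{itemize}
\item \textsc{Tarski} lies in both PPAD and PLS \citep{EPRY20}.
\item PPAD and PLS are closed under polynomial-time Turing reductions \citep{BJ12}.
\item $\mathrm{PPAD}\cap\mathrm{PLS}=\mathrm{CLS}$ \citep{FGHS23}.
\item For fixed $d$, nested binary search finds a fixed point of a monotone $F$ with $O(\log^dN)$ evaluations of $F$ \citep{DQY11}.
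\end{itemize}
A monotone map on an integer box with unequal sides also gives an instance of \textsc{Tarski}. We translate the box into a cube and move each coordinate of the argument to the nearest value in its range, which preserves monotonicity and the set of fixed points.

\begin{proposition}
\label{prop:tarski}
Use full scales, and let $(x,\pi,U)$ be a valid state. On the box of price vectors $\sigma\geq\pi$, define
\[
F_i(\sigma)=\max\{z\mid\pi_i\leq z\leq nP_i\text{ and machine $i$ is covered at }\sigma[i\mapsto z]\}.
\]
Then $F$ is a monotone map of this box to itself, it can be evaluated in polynomial time, and all of its fixed points are settled.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:demand}(1), a covered machine remains covered when the prices of other machines rise. Together with (V1), this shows that $z=\pi_i$ is always eligible, so $F$ is well defined. It also shows that the set of eligible $z$ can only grow with $\sigma$, so $F$ is monotone.

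By Proposition~\ref{prop:demand}(2), a covered machine remains covered when its own price falls. The eligible values of $z$ therefore form an interval, and $F_i(\sigma)$ can be found by binary search. For the full scale we have $y_{i,t}=t$ and $\rho_i(z)=z$, so the scale need not be stored and each test takes polynomial time.

Finally, if $F(\sigma)=\sigma$, then each machine $i$ is covered at $\sigma$ and at no higher value of its own price. So $\sigma$ is settled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cls}]
Run the rounds of Theorem~\ref{thm:rounds} with full scales. Every state reached is valid, so by Proposition~\ref{prop:tarski} each round can be carried out with one call to \textsc{Tarski} in dimension $m$, with $\log N$ polynomial in $|\Gamma|$. The map is monotone, so the call must return a fixed point. There are at most $nm+1$ calls, and Theorem~\ref{thm:rounds} holds whichever fixed points they return. Solutions can be checked in polynomial time, since best responses are given by the greedy algorithm. Both parts now follow from the results listed above.
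\end{proof}

\section{Applications to Scheduling}
\label{sec:apps}

On unrelated machines it matters which equilibrium is found, because equilibria can be arbitrarily worse than the optimal schedule.

\begin{example}\textbf{(A poor equilibrium)}
In the standard example, there are two machines and two jobs, with $p_{11}=p_{22}=1$ and $p_{12}=p_{21}=N$. The optimal makespan is $1$. Placing each job on its slow machine gives an equilibrium of makespan $N$, since either job would pay $N+1$ after moving.
\end{example}

Our algorithms can be applied to the output of any scheduling algorithm, and they keep its guarantee on the makespan. \citet{LST90} give a polynomial-time algorithm that schedules unrelated machines with at most twice the optimal makespan. Combining it with Theorems~\ref{thm:span} and~\ref{thm:fptas} gives the following.

\begin{corollary}
On unrelated machines, an exact equilibrium with at most twice the optimal makespan can be computed in pseudo-polynomial time. A $(1+\varepsilon)$-equilibrium with at most twice the optimal makespan can be computed in time polynomial in the input size and $1/\varepsilon$.
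\end{corollary}

By the same argument, when processing times are written in unary, any approximation ratio that can be achieved in polynomial time by a schedule can also be achieved in polynomial time by an equilibrium.

\section{Conclusion}

We have shown that the span of a representation by valued constraints can bound the difficulty of finding an equilibrium even where it fails to bound the number of selfish moves. The ascent that it controls takes place on prices. The monotonicity of this ascent also rules out PLS-completeness, unless $\mathrm{PLS}\subseteq\mathrm{PPAD}$.

Several questions remain:
\begin{enumerate}
\item We have not given a polynomial-time algorithm for exact equilibria when sizes and latencies are both large and the number of machines is unbounded. Does one exist? By Theorem~\ref{thm:rounds}, it would be enough to find one settled vector above the prices of a valid state in polynomial time.

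\item If no such algorithm is found, can a well-studied fixed-point problem, such as solving mean-payoff games, be reduced to finding an equilibrium? By Theorem~\ref{thm:span}, hard instances must have superpolynomially many distinct latencies.

\item Very sparse systems of valued constraints can force every ascent from some starting point to be exponentially long \citep{KV26,HHH26}. Which classes of constraints, besides those arising from loads, admit a monotone system of prices that finds a local optimum without following an ascent on assignments?
\end{enumerate}

\end{document}
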